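# Isolated Tropical Solutions via Brouwer's Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jensen's tropical homotopy method finds every isolated solution of $n$ tropical polynomial equations in $n$ variables because such a solution survives perturbation of the coefficients. We give a short proof of this theorem. We write down one vector field which points away from the given solution and vanishes only at solutions, and apply Brouwer's fixed point theorem. No balanced fans, stable intersections, mixed volumes or algebraic varieties are needed. The exponents may be real and the perturbation need not be generic. The positivity of the local mixed volume, which was the hard step of the original proof, becomes a corollary.

## 1 Introduction

A homotopy method solves a system of equations by following the solutions of other systems as these approach it. It can therefore only find solutions which are limits of solutions of nearby systems. Jensen [9] introduced such a method for *tropical* systems, tracking the mixed cells of Huber and Sturmfels [7] as the coefficients move. His main theorem [9, Theorem 9.7] says that no isolated solution of a square system is missed.

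As an example, let $\oplus$ be maximum and $\odot$ addition, and consider

$$0\oplus x\oplus y,\qquad (t)\odot x\odot y\oplus x\oplus y .$$

A solution is a point at which both maxima are attained at least twice. For $t=0$ the origin is the only solution. For $t>0$ it splits into $(-t,0)$ and $(0,-t)$, while for $t<0$ it grows into the segment from $(0,0)$ to $(-t,-t)$. It never disappears. In contrast, the system $0\oplus x,\ t\oplus x$ has a line of solutions in $\mathbb R^2$ for $t=0$ and none for $t\ne0$.

Our idea is simple. At a point where a tropical polynomial does not vanish, exactly one of its terms is in the lead. We let that term contribute a vector, weighted by the size of its lead. There are only $n$ polynomials, so at most $n$ vectors are added at any point, and vectors in general position then cannot cancel. Hence the zeros of the resulting field are the solutions, and a zero exists because the field points out of a small ball.

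Section 2 fixes the notation and Section 3 contains the whole proof of the main theorem. In Section 4 we deduce the statements about mixed cells and mixed volumes from [9, Section 9]. In Section 5 we verify the path tracking, so that the complete guarantee of the method is proved here. Sections 4 and 5 are not needed for the main theorem. We compare with earlier proofs in Section 6.

## 2 A tropical and topological background

Let $J_1,\dots,J_n$ be disjoint finite sets with at least two elements each, and let $J$ be their union. The set $J_i$ indexes the *terms* of the $i$th polynomial. Each $j\in J$ has a fixed exponent vector $a_j\in\mathbb R^n$, and repetitions are allowed. For a coefficient vector $\omega\in\mathbb R^J$, the value of the term $j$ at $x\in\mathbb R^n$ is

$$\ell_j(\omega,x):=\omega_j+\langle a_j,x\rangle .$$

A term $j\in J_i$ is *maximal* at $x$ if no term of $J_i$ has a larger value there. The *solution set* $Z(\omega)$ consists of the points at which every $J_i$ has at least two maximal terms. In the notation of [9] this is $T(A_1,\omega_1)\cap\cdots\cap T(A_n,\omega_n)$, where $A_i$ has the columns $a_j$, $j\in J_i$. We write $B(p,r)$ for the open ball with centre $p$ and radius $r$.

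Brouwer's theorem [3] states that every continuous map from a closed ball in $\mathbb R^n$ to itself has a fixed point. We use it in the following standard form, see for example [5, Section 9.1].

**Lemma 2.1.** *Let $G:\mathbb R^n\to\mathbb R^n$ be continuous with $\langle G(x),x-p\rangle>0$ whenever $|x-p|=r$. Then $G$ has a zero in $B(p,r)$.*

*Proof.* There is no zero on the boundary sphere. If there were none inside, the map $x\mapsto p-rG(x)/|G(x)|$ would have a fixed point $x$ in the closed ball. It would satisfy $|x-p|=r$ and $\langle G(x),x-p\rangle=-r|G(x)|<0$. $\square$

## 3 Persistence of isolated solutions

**Definition 3.1.** The *lead* of a term $j\in J_i$ is

$$g_j(\omega,x):=\max\Big(0,\ \ell_j(\omega,x)-\max_{k\in J_i\setminus\{j\}}\ell_k(\omega,x)\Big).$$

Given *centres* $z=(z_1,\dots,z_n)\in(\mathbb R^n)^n$, we define the vector field

$$F(\omega,z,x):=\sum_{i=1}^n\sum_{j\in J_i}g_j(\omega,x)\,(a_j-z_i).$$

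The map $F$ is continuous in $(\omega,z,x)$. A term has positive lead exactly when it is the only maximal term of its polynomial. Thus each $J_i$ has at most one term with positive lead, and $x\in Z(\omega)$ if and only if all leads are zero.

**Theorem 3.2.** *Let $p$ be an isolated point of $Z(\omega)$. For every $\varepsilon>0$ there is a $\delta>0$ such that*

$$Z(\eta)\cap B(p,\varepsilon)\neq\emptyset\qquad\text{for all }\eta\in\mathbb R^J\text{ with }|\eta-\omega|<\delta .$$

*Proof.* For each $i$ choose two terms $\alpha_i\ne\beta_i$ in $J_i$ which are maximal at $p$, and put $z_i:=\frac12(a_{\alpha_i}+a_{\beta_i})$. If $j\in J_i$ has positive lead at $x$, then the affine function

$$\ell_j(\omega,\cdot)-\tfrac12\big(\ell_{\alpha_i}(\omega,\cdot)+\ell_{\beta_i}(\omega,\cdot)\big)$$

is positive at $x$ and non-positive at $p$. Its gradient is $a_j-z_i$, so $\langle a_j-z_i,x-p\rangle>0$. Multiplying by the leads and summing, we get

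$$\langle F(\omega,z,x),x-p\rangle>0\qquad\text{for all }x\notin Z(\omega).\tag{1}$$

Choose $0<r\le\varepsilon$ such that the sphere $|x-p|=r$ misses $Z(\omega)$. Since the sphere is compact, there is a $\delta>0$ such that $\langle F(\eta,z',x),x-p\rangle>0$ on the sphere whenever $|\eta-\omega|<\delta$ and $|z'-z|<\delta$. Fix such a $z'$ with

$$\det(a_{j_1}-z_1',\dots,a_{j_n}-z_n')\neq0\qquad\text{for all }(j_1,\dots,j_n)\in J_1\times\cdots\times J_n.\tag{2}$$

This is possible because (2) only asks that finitely many non-zero polynomials do not vanish at $z'$.

Now let $|\eta-\omega|<\delta$. By Lemma 2.1 there is an $x\in B(p,r)$ with $F(\eta,z',x)=0$. At most one term from each $J_i$ has positive lead at $x$, and by (2) the corresponding vectors $a_j-z_i'$ are linearly independent. Hence all leads are zero, that is, $x\in Z(\eta)$. $\square$

Taking $\eta=\omega+t\omega'$ with $t>0$ small gives [9, Theorem 9.7]. There the exponents are integral and $\omega'$ is generic. Neither assumption was used above.

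**Remark 3.3.** The proof works with the ball replaced by any bounded open set $U\ni p$ whose boundary misses $Z(\omega)$. Consequently every *bounded connected component* of $Z(\omega)$ persists as well.

We only have to extend Lemma 2.1 to $U$. Suppose that $\langle G(x),x-p\rangle>0$ on $\partial U$. Then $Q:=\{x\in\overline U:\langle G(x),x-p\rangle\le0\}$ is a compact subset of $U$ containing $p$. Take a continuous $\lambda:\mathbb R^n\to[0,1]$ which is $1$ on $Q$ and $0$ outside $U$. The field $\lambda(x)G(x)+(1-\lambda(x))(x-p)$ has positive inner product with $x-p$ outside $Q$. By Lemma 2.1, applied to a large ball, it has a zero. This zero lies in $Q$, where the field equals $G$.

## 4 Mixed cells and non-generic systems

We now translate Theorem 3.2 into the language of the algorithm.

**Definition 4.1.** A tuple $M=(M_1,\dots,M_n)$ of two-element sets $M_i=\{\alpha_i,\beta_i\}\subseteq J_i$ is a *candidate* if the vectors $a_{\alpha_i}-a_{\beta_i}$ are linearly independent. In that case the equations $\ell_{\alpha_i}(\omega,x)=\ell_{\beta_i}(\omega,x)$, $i=1,\dots,n$, have a unique solution $p_M(\omega)$, which is linear in $\omega$. For $\gamma\in J_i\setminus M_i$ the *slack* of $M$ at $\gamma$ is the linear form

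$$s_{M,\gamma}(\omega):=\ell_{\alpha_i}(\omega,p_M(\omega))-\ell_\gamma(\omega,p_M(\omega)).$$

We call $M$ a *mixed cell* for $\omega$ if all its slacks are positive at $\omega$. The set of these cells is denoted by $S(\omega)$.

The form $s_{M,\gamma}$ has coefficient $-1$ on $\omega_\gamma$ and otherwise involves only coordinates indexed by $M$. The slacks are the circuit inequalities of [9, Section 4].

For each tuple of pairs which is not a candidate, fix a non-trivial relation $\sum_i\lambda_i(a_{\alpha_i}-a_{\beta_i})=0$ and consider the non-zero form $\sum_i\lambda_i(\omega_{\alpha_i}-\omega_{\beta_i})$. We call $\omega$ *generic* if none of these forms and no slack vanishes at $\omega$. This excludes finitely many hyperplanes.

**Lemma 4.2.** *If $\omega$ is generic, then $Z(\omega)=\{p_M(\omega):M\in S(\omega)\}$.*

*Proof.* The inclusion "$\supseteq$" is immediate. Given $x\in Z(\omega)$, let $M_i$ consist of two terms of $J_i$ which are maximal at $x$. Then $\omega_{\alpha_i}-\omega_{\beta_i}=-\langle a_{\alpha_i}-a_{\beta_i},x\rangle$ for all $i$. If $M$ were not a candidate, the form chosen for it would vanish at $\omega$. So $M$ is a candidate and $x=p_M(\omega)$. Its slacks are non-negative, and hence positive by genericity. $\square$

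Let $\omega$ be arbitrary and $\sigma$ generic. Each of the forms above vanishes at most once on the line $\omega+t\sigma$. So for all small $t>0$ the vector $\omega+t\sigma$ is generic and has the same set of mixed cells, which we call $S(\omega;\sigma)$.

**Corollary 4.3.** *Every isolated point of $Z(\omega)$ equals $p_M(\omega)$ for some $M\in S(\omega;\sigma)$.*

*Proof.* For small $t>0$, Lemma 4.2 gives

$$Z(\omega+t\sigma)=\{p_M(\omega)+t\,p_M(\sigma):M\in S(\omega;\sigma)\}.$$

By Theorem 3.2 the distance from the isolated point to this finite set tends to $0$ with $t$. $\square$

The next statement is [9, Theorem 9.6] when the polytopes are lattice polytopes. Here $T(P)$ is the set of $x$ for which $\langle\cdot,x\rangle$ attains its maximum over $P$ at more than one vertex. As in [9], $\operatorname{MixVol}(P_1,\dots,P_n)$ is the coefficient of $\lambda_1\cdots\lambda_n$ in the volume of $\sum_i\lambda_iP_i$.

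**Corollary 4.4.** *If $P_1,\dots,P_n\subseteq\mathbb R^n$ are polytopes with $T(P_1)\cap\cdots\cap T(P_n)=\{0\}$, then $\operatorname{MixVol}(P_1,\dots,P_n)>0$.*

*Proof.* Let $J_i$ index the vertices of $P_i$ and let $\omega=0$. By Corollary 4.3 a candidate exists. It gives segments in $P_1,\dots,P_n$ with mixed volume $|\det(a_{\alpha_1}-a_{\beta_1},\dots,a_{\alpha_n}-a_{\beta_n})|>0$. The claim follows because mixed volume is monotone under inclusion in each argument [12, Section 5.1]. $\square$

## 5 Following the homotopy

It remains to compute $S(\omega;\sigma)$. The procedures in this section are Jensen's [9, Sections 5–7]. We verify them by restricting three terms to a line, which avoids triangulations of the Cayley configuration.

### 5.1 Exchanging one term

**Lemma 5.1.** *Let $M$ be a candidate with $M_i=\{\alpha,\beta\}$ and let $\gamma\in J_i\setminus M_i$. Let $c_\alpha$ and $c_\beta$ be the coefficients of $\omega_\alpha$ and $\omega_\beta$ in $s_{M,\gamma}$. Then $c_\alpha+c_\beta=1$. The tuple $M'$ obtained by replacing $\alpha$ with $\gamma$ is a candidate if and only if $c_\alpha\ne0$, and in that case*

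$$s_{M,\gamma}=-c_\alpha\,s_{M',\alpha}.$$

*Proof.* The equations of the pairs $M_k$, $k\ne i$, define a line $\Lambda(\omega)$ with a direction $v$ not depending on $\omega$. Put $u_j:=\langle a_j,v\rangle$. Two terms of $J_i$ complete these pairs to a candidate exactly when their slopes $u_j$ differ. Thus $u_\alpha\ne u_\beta$, and $u_\gamma=\lambda u_\alpha+(1-\lambda)u_\beta$ for a unique $\lambda$. Moreover, $M'$ is a candidate if and only if $\lambda\neq0$.

The function $\lambda\ell_\alpha+(1-\lambda)\ell_\beta-\ell_\gamma$ is constant on $\Lambda(\omega)$, and at $p_M(\omega)$ its value is $s_{M,\gamma}(\omega)$. Since $\Lambda(\omega)$ does not depend on $\omega_\alpha$ or $\omega_\beta$, we get $c_\alpha=\lambda$ and $c_\beta=1-\lambda$. At $p_{M'}(\omega)$ we have $\ell_\beta=\ell_\gamma$, so the value there is $-\lambda s_{M',\alpha}(\omega)$. $\square$

The *successors* of $M$ at $\gamma$ are obtained by replacing $\alpha$ with $\gamma$ if $c_\alpha>0$, and by replacing $\beta$ with $\gamma$ if $c_\beta>0$. Since $c_\alpha+c_\beta=1$, there is at least one.

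Consider the path $\omega(t):=(1-t)\sigma+t\tau$. We say that $\sigma$ is in *general position* for $\tau$ if it is generic and no two slacks of the same candidate vanish at a common time $t\in(0,1)$. This again excludes only finitely many hyperplanes. Indeed, if $\sigma$ is generic and $s=s_{M,\gamma}$ and $s'=s_{M,\gamma'}$ vanish at a common time, then $s(\tau)\ne0$ and $\sigma$ is a zero of $s'(\tau)s-s(\tau)s'$. This form is non-zero, since its coefficient on $\omega_{\gamma'}$ is $s(\tau)$.

**Proposition 5.2.** *Let $\sigma$ be in general position for $\tau$ and let $t_0\in(0,1)$. Let $S^-$ and $S^+$ be the sets of mixed cells just before and just after time $t_0$. Then each $M\in S^-\setminus S^+$ has exactly one slack $s_{M,\gamma}$ vanishing at $t_0$, and $S^+\setminus S^-$ is the set of successors of these cells $M$ at their terms $\gamma$.*

*Proof.* Each slack is a non-zero affine function of $t$. By general position, a candidate lies in $S^-\setminus S^+$ if and only if, at $t_0$, one of its slacks is zero and decreasing and all others are positive. The same holds for $S^+\setminus S^-$ with "increasing".

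Let $M\in S^-\setminus S^+$, and let $M'$ be a successor, say with $\alpha$ replaced by $\gamma$. At time $t_0$ the terms $\alpha,\beta,\gamma$ agree at $p_M$, so $p_{M'}=p_M$. Hence the slacks of $M'$ other than $s_{M',\alpha}$ are positive at $t_0$. By Lemma 5.1, $s_{M',\alpha}=-s_{M,\gamma}/c_\alpha$ is zero and increasing. Thus $M'\in S^+\setminus S^-$.

Conversely, let $N\in S^+\setminus S^-$, and let $N'$ be a successor of $N$ at the term where its slack vanishes. The same argument with time reversed gives $N'\in S^-\setminus S^+$. The vanishing slacks of $N$ and $N'$ are negative multiples of each other, so Lemma 5.1 applied to $N'$ shows that $N$ is a successor of $N'$. $\square$

**Algorithm 5.3** (Jensen's tropical homotopy).

**Input:** A target $\tau$, a vector $\sigma$ in general position for $\tau$, and the set $S:=S(\sigma)$.

**Output:** The set $S(\tau;\sigma)$.

- Put $t:=0$.
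- While a slack of some cell in $S$ vanishes at a time in $(t,1)$:
  - Advance $t$ to the first such time.
  - Replace each cell having a slack which vanishes at $t$ by its successors at that term.
- Return $S$.

The algorithm terminates since there are finitely many slacks. By Proposition 5.2 it returns $S(\omega(t))$ for $t$ just below $1$. This set is $S(\tau;\sigma)$, because $\omega(t)$ is a positive multiple of $\tau+\frac{1-t}{t}\sigma$.

### 5.2 A start system

Let $b_0,\dots,b_n$ be the vertices of an $n$-simplex containing all $a_j$. Add to each polynomial $n+1$ new terms with these exponents. In the $i$th polynomial, give the new terms $b_0$ and $b_i$ the coefficient $0$, the other new terms $-1$, and the old terms $-2$. The old terms are then never maximal.

Put $y_k:=\langle b_k-b_0,x\rangle$ for $k=1,\dots,n$. If the largest of these numbers is positive, say $y_i$, then $b_i$ is the only maximal term of the $i$th polynomial. If none is positive, a solution must have $y_i=0$ for every $i$. So $x=0$ is the only solution. At this point the maximal terms form the candidate $(\{b_0,b_i\})_{i=1}^n$. Its slacks are therefore positive, and every other candidate has a negative slack. Hence it is the only mixed cell for all $\sigma$ close to these coefficients.

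Let $\tau$ be $-1$ on the new terms and $0$ on the old ones. Choose $\sigma$ as above, in general position for $\tau$, and run Algorithm 5.3. If a candidate consists of old terms, its slacks at new terms equal $1$ at $\tau$, and its slacks at old terms vanish at $\tau$. So the cells in $S(\tau;\sigma)$ consisting of old terms are exactly the mixed cells of the original system for the restriction $\sigma'$ of $\sigma$ to $J$.

Finally, let $\omega$ be any coefficient vector of the original system. By avoiding finitely many more hyperplanes in the choice of $\sigma$, we may assume that $\sigma'$ is in general position for $\omega$. A second run of Algorithm 5.3 gives $S(\omega;\sigma')$. By Corollary 4.3, the finite set $\{p_M(\omega):M\in S(\omega;\sigma')\}$ contains every isolated point of $Z(\omega)$.

## 6 Earlier proofs

Jensen [9, Section 9] proves Corollary 4.4 first. He combines a codimension bound for intersections of balanced fans, Rado's theorem on independent transversals, and the additivity of codimension for stable intersections. He then obtains persistence by passing to links and refining a mixed subdivision. Our argument runs in the opposite direction and needs none of these steps.

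For lattice polytopes one can also reach Corollary 4.4 through algebraic geometry. Choose Laurent polynomials with the given Newton polytopes and a common zero in the torus. Their zero set is finite by the Bieri–Groves theorem [2], and Bernstein's theorem [1] then gives a positive mixed volume. This rests on two substantial theorems and still leaves the passage to persistence.

Davydow and Grigoriev [4] show, for polynomials containing all monomials up to a given degree, that an isolated solution of $k\ge n$ equations is a stable solution of some $n$ of them. Their paper builds on the tropical Bézout theorem and on the dimension theory of varieties over Hahn series.

Ren [11] proves that every connected component of an intersection of tropical hypersurfaces meets their stable intersection, provided that the latter is non-empty. He uses Yu's theorem on generic prime ideals [13] and the structure theorem for tropical varieties. His result covers unbounded components and fewer than $n$ equations, which ours does not. On the other hand, it takes non-emptiness as a hypothesis, while for an isolated solution non-emptiness is the content of Corollary 4.4.

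The ingredients of Section 3 are classical. Inequality (1) comes from the monotonicity of subgradients of a convex function. Attaching vectors in general position to the members of a covering of multiplicity at most $n$ is a standard device in dimension theory [8]. The leads resemble the gain functions in Nash's proof of the existence of equilibria [10]. Farkas, D. Jensen and Payne [6] use the Knaster–Kuratowski–Mazurkiewicz lemma for a different tropical question, that of linear dependence. We are not aware of an earlier proof of Theorem 3.2 along these lines.

## 7 Open problems

The proof suggests two questions.

- Can the field $F$ be controlled at infinity, so as to give Ren's theorem for unbounded components?
- For centres satisfying (2), $F$ is a piecewise linear map whose zero set is the solution set. Does this lead to a practical way of finding one solution without tracking all mixed cells?
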